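\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{url}

\newcommand{\A}{{\mathcal A}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\Y}{{\mathcal Y}}
\newcommand{\RR}{{\mathcal L}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Cor}{\operatorname{Cor}}
\newcommand{\CT}{{\operatorname{CT}}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\sn}{\operatorname{sn}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\eps}{{\varepsilon}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\kbar}{{\overline{k}}}
\newfont{\wncyr}{wncyr10 at 12pt}
\newcommand{\Sha}{\mbox{\wncyr Sh}}

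\newenvironment{ProofOf}[1]{\par\noindent{\em Proof of #1.}}%
   {\hspace*{\fill}\nobreak$\Box$\par\medskip}

\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Theorem}[Proposition]{Theorem}
\newtheorem{Lemma}[Proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Proposition]{Remark}
\newtheorem{Definition}[Proposition]{Definition}

\renewcommand{\theenumi}{\roman{enumi}}

\begin{document}
\title[The Cassels-Tate pairing and quadrics]%
{Computing the Cassels-Tate pairing \\ by solving quadrics over the ground field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fisher and Yan gave a formula for the Cassels-Tate pairing on the
$2$-Selmer group of a genus $2$ Jacobian, assuming that a certain twisted
Kummer surface has a rational point. We replace this assumption by two
quadratic equations over the ground field, which are always soluble. We
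prove that two is optimal: no Hilbert symbol formula valid over all number
fields can manage with one. Our construction works for hyperelliptic curves
of any genus $g$, where it needs a maximal isotropic subspace of an explicit
split quadratic form in $2g(g+1)$ variables. A less explicit version applies
to all abelian varieties.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $J$ be the Jacobian of a curve $C$ over a number field $k$. A
$2$-descent bounds the rank of $J(k)$ by embedding $J(k)/2J(k)$ in the
Selmer group $S^{(2)}(J/k)$. The image lies in the kernel of the
Cassels-Tate pairing
\[ \langle~,~\rangle_\CT : S^{(2)}(J/k) \times S^{(2)}(J/k) \to \F_2, \]
and knowing this kernel gives the same bound as a $4$-descent. One would
therefore like a formula
\begin{equation}\label{shape}
\langle \eps,\eta \rangle_\CT = \sum_v \sum_j \big(a_j(P_v),b_j(P_v)\big)_v .
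\end{equation}
Here the $a_j$ and $b_j$ are rational functions on the $2$-covering $X$
attached to $\eps$, the $P_v$ are local points of $X$, and $(~,~)_v$ is the
Hilbert symbol, with values in $\F_2$. The question is which equations must
be solved in order to write down the $a_j$ and $b_j$.

For elliptic curves, Cassels \cite{Ca} solves conics over the fields
generated by the $2$-torsion points, and Donnelly \cite{Do} solves conics
over $k$. Fisher \cite{Fi} showed that there is nothing left to solve once
$\eps$, $\eta$ and $\eps+\eta$ are represented by binary quartics. In genus
$2$, Yan \cite{Y} generalised the method of Cassels. Fisher and Yan
\cite{FY} then found a formula that starts from pairs of quadratic forms,
called models, for $\eps$, $\eta$ and $\eps+\eta$. It requires in addition a
$k$-point on the twisted Kummer surface of $\eta$. Such a point is usually
found in practice, but it need not exist \cite{LvL}. For hyperelliptic
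curves of higher genus, Creutz and Viray \cite{CV} compute the pairing with
the class of $\Pic^1$, and Shukla \cite{Sh} treats curves of odd degree
using the Albanese-Albanese definition of \cite{PSt}.

In this paper we remove the hypothesis of Fisher and Yan without solving any
equation over an extension of $k$. Let $C$ be hyperelliptic of genus $g$, and
let $(G,H)$ and $(G',H')$ be the pairs of forms attached to $\eps$ and
$\eta$. The three models reduce
\[ G \otimes H' - H \otimes G' \]
to a quadratic form $q$ in $2g(g+1)$ variables. We show in
Theorem~\ref{thm:main} that $q$ is always hyperbolic, and that any maximal
isotropic subspace of $q$ leads to a formula~\eqref{shape}. Finding such a
subspace is a problem of the kind already solved when computing a model. The
theorem covers the whole Selmer group if $g$ is even or $C$ is everywhere
locally soluble.

A subspace of this kind suffices in much greater generality.
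Theorem~\ref{thm:av} shows that one isotropic subspace over $k$ gives a
formula for the pairing on $\Sha(A/k) \times \Sha(A^\vee/k)[2]$, for any
abelian variety $A$. There the quadratic form comes from the norm residue
theorem, and is not given in closed form.

It is natural to hope that, as for elliptic curves, the three models should
be enough by themselves. We prove that this is false for every
$g \geqslant 2$. By Theorem~\ref{thm:count}, a formula valid over all number
fields needs rational points on at least $2\lfloor g/2 \rfloor$ further
conics or quadrics, while $g^2+g-4$ are enough. So in genus $2$ the number
of quadrics needed is exactly two. We do not determine the exact number for
$g \geqslant 3$, and we have not implemented our formula.

Uematsu \cite{U} and Santens \cite{San} used an obstruction in $H^3$ to show
that certain families of surfaces have no uniform generator for the Brauer
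group. Our lower bound is in the same spirit. However we assume only that
the formula returns the correct number, and not that it comes from any
particular Brauer class, so an arithmetic argument is required.

Section~\ref{sec:2} constructs the quadratic forms, Section~\ref{sec:3}
proves the formulae, and Section~\ref{sec:4} counts the quadrics. All fields
have characteristic $0$ and all varieties are quasi-projective. A bar denotes
base change to an algebraic closure. A {\em Lagrangian} of a nonsingular form
is a totally isotropic subspace of half the dimension. We write $\HH$ for the
hyperbolic plane and $\sn$ for the spinor norm.

\section{Quadratic forms attached to $2$-coverings}
\label{sec:2}

Let $C$ be the curve $y^2=f(x)$ over a field $k$, where $f$ is square-free of
degree $n=2g+2 \geqslant 4$, with leading coefficient $f_n$ and roots
$e_1,\ldots,e_n$. We write $\iota$ for the hyperelliptic involution and
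$\infty=\infty_++\infty_-$ for the polar divisor of $x$. In
Section~\ref{sec:models} we recall how Selmer group elements are represented,
and in Section~\ref{sec:q} we define $q$. In Section~\ref{sec:Z} we map a
$2$-covering to a variety $Z$ that is geometrically a semisimple group. Our
Brauer class will be constructed on $Z$.

\subsection{Pairs and models}
\label{sec:models}

Let $L=k[x]/(f)=k[\theta]$, and let $M$ be the kernel of the norm
$\mu_2(L\otimes\kbar)\to\mu_2$. It is generated by the elements $\mu_{ij}$
that equal $-1$ exactly at $e_i$ and $e_j$. Sending $\mu_{ij}$ to
$T_{ij}=[(e_i,0)+(e_j,0)-\infty]$ identifies $M/\mu_2$ with $J[2]$.

By a {\em pair} we mean $(\xi,m)\in L^\times\times k^\times$ with
$N_{L/k}(\xi)=m^2$. The square roots of $\xi$ of norm $m$ form a torsor under
$M$, and every class in $H^1(k,M)$ arises in this way. We say that the pair
{\em represents} the image of its class in $H^1(k,J[2])$. We use the
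following facts from \cite[Section 9]{PSc}.

\begin{Lemma}[Poonen and Schaefer]
\label{lem:PS}
Let $F$ be an extension of $k$. The image of $P\in J(F)$ in $H^1(F,J[2])$ is
represented by a pair $(\xi,m)$ if and only if $P$ is the class of an
$F$-rational divisor $D=\sum n_Q Q$. If $D$ is chosen to avoid $\infty$ and
the Weierstrass points, and $N_D(x)=\prod(x-x(Q))^{n_Q}$, then
$N_D(\theta)=\lambda\xi\nu^2$ for some $\lambda\in F^\times$ and
$\nu\in (L\otimes F)^\times$.
\end{Lemma}

The obstruction to being represented by a pair lies in $\Br(k)$. So over a
number field all Selmer group elements are represented by pairs provided
that, for every $v$, all points of $J(k_v)$ come from rational divisors. This
holds if $g$ is even, or if $C$ is everywhere locally soluble.

Let $\tau(z)=\tr_{L/k}(z/f'(\theta))$. By Euler's formulae,
\begin{equation}\label{euler}
\tau(\theta^j)=0 \quad (0\leqslant j\leqslant 2g), \qquad
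\tau(\theta^{2g+1})=1/f_n .
\end{equation}
We define symmetric bilinear forms on $L$ by
\[ G_\xi(z,z')=\tau(\xi zz'), \qquad H_\xi(z,z')=\tau(\theta\xi zz'). \]
Let $P_0\subset W_0\subset L$ be the spaces of polynomials in $\theta$ of
degree at most $g-1$ and at most $g$. By~\eqref{euler}, $W_0$ is a Lagrangian
of $G_1$ and $H_1(P_0,W_0)=0$.

\begin{Definition}
A {\em model} for $(\xi,m)$ is a $k$-linear isometry
$\delta_\xi:(L,G_\xi)\to(L,G_1)$ of determinant $m$. We put
$W_\xi=\delta_\xi^{-1}(W_0)$.
\end{Definition}

A model exists if and only if $G_\xi$ is hyperbolic. Up to normalisation it
is the change of coordinates by which models are computed in
\cite[Section 2.4]{FY}.

\subsection{The form $q$}
\label{sec:q}

Let $V$ be a second copy of the $k$-vector space $L$. The $L$-bilinear form
$\theta G_\xi-H_\xi$ on $V\otimes L$ has components
\begin{equation}\label{phii}
\varphi_i=\sum_{j}\frac{(e_i-e_j)\,\xi(e_j)}{f'(e_j)}\,z_j^2
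\qquad (1\leqslant i\leqslant n)
\end{equation}
over $\kbar$. Dividing out by its radical gives a nonsingular form $\varphi$
of rank $n-1$ over $L$. We put
\[ \Phi=\varphi\perp\langle\xi\rangle . \]

Over $k(e_i)$ we have $G_\xi=\langle\xi(e_i)/f'(e_i)\rangle\perp G'$, and
$\varphi_i$ is $G'$ composed with an endomorphism of determinant
$f'(e_i)/f_n$. Modulo squares $\det G_\xi=(-1)^{g+1}$, and so
\begin{equation}\label{detphi}
\det\varphi\equiv(-1)^{g+1}f_n\,\xi \mod (L^\times)^2 .
\end{equation}
We fix a basis for $\varphi$ such that the $n\times n$ matrix $\Phi$ has
determinant exactly $(-1)^{g+1}f_n$.

Now let $(\zeta,m')$ be a second pair, and suppose given models for
$(\xi,m)$, $(\zeta,m')$ and $(\xi\zeta,mm')$. We consider the forms
\[ \Omega_\zeta=\tau\circ(\zeta\Phi) \quad\text{and}\quad
   \Omega_1=\tau\circ\Phi \]
on the $n^2$-dimensional $k$-vector space $L^n$. Then
$\Omega_\zeta=\Omega\perp G_{\xi\zeta}$, where $\Omega$ is the quotient of
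\[ G_\xi\otimes H_\zeta-H_\xi\otimes G_\zeta \]
by its radical. Over $\kbar$ this radical is spanned by the tensors
$1_i\otimes 1_i$, where the $1_i$ are the primitive idempotents. No $1_i$ is
isotropic for $G_\zeta$, so the radical meets $V\otimes W_\zeta$ trivially.
Hence $I=W_\xi\otimes W_\zeta$ is a totally isotropic subspace for $\Omega$
of dimension $(g+1)^2$.

\begin{Definition}
Let $q$ be the form induced by $\Omega$ on $I^\perp/I$. Its dimension is
$n(n-1)-2(g+1)^2=2g(g+1)$.
\end{Definition}

\begin{Lemma}
\label{lem:q}
\begin{enumerate}
\item The form $\Omega_1$ has an explicit Lagrangian.
\item The forms $q$ and $\Omega_\zeta$ are Witt equivalent, and a Lagrangian
of $q$ determines one of $\Omega_\zeta$.
\item The class of $q$ lies in $I^3(k)$, the cube of the fundamental ideal of
the Witt ring.
\end{enumerate}
\end{Lemma}
\begin{proof}
(i) When $\zeta=1$ the space $V\otimes P_0+W_\xi\otimes W_0$ is totally
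isotropic for $\Omega$, and has dimension $ng+g+1=n(n-1)/2$. We add to it the
Lagrangian $W_\xi$ of $G_\xi$.

(ii) Take the inverse image in $I^\perp$, and add $W_{\xi\zeta}$.

(iii) In the Witt ring we have
$-q=\Omega_1-\Omega_\zeta=\tau_*(\langle1,-\zeta\rangle\Phi)$, where $\tau_*$
is the transfer. Now $\Phi\equiv\langle1,-f_n\rangle \bmod I^2(L)$, and
\[ \tau_*(\langle1,-\zeta\rangle\langle1,-f_n\rangle)
   =\langle1,-f_n\rangle(G_1-G_\zeta)=0 . \]
Since the transfer maps $I^3(L)$ to $I^3(k)$, by \cite{Ar}, the result
follows.
\end{proof}

\subsection{The variety $Z$}
\label{sec:Z}

Let $Z$ be the $k$-variety whose points over a $k$-algebra $R$ are
\[ Z(R)=\{u\in\SL_n(L\otimes R): u^T\Phi u \text{ has entries in } R\}. \]
Over $\kbar$, a point is a tuple of isometries $u_i:\Psi\to\Phi_i$ of
determinant $1$ with a common source $\Psi$. The components $\Phi_i$ of
$\Phi$ all have the same determinant, so
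$\overline Z\cong\SO_n^{\,n-1}\times\SL_n$. In particular the units on
$\overline Z$ are constant, and
\begin{equation}\label{picZ}
M\cong H^1(\overline Z,\mu_2)=\Pic\overline Z, \qquad
\mu_{ij}\mapsto\sn(u_iu_j^{-1}).
\end{equation}
To define this spinor norm we identify $\Phi_i$ and $\Phi_j$ by any isometry
over $\kbar$. The choice is immaterial because constants are squares.
Therefore~\eqref{picZ} is Galois equivariant.

Let $X$ be the $2$-covering of $J$ represented by $(\xi,m)$, and let
$K=k(X)$. The isotropic subspaces in the next two proofs are those of the
classical theory of pencils of quadrics; see \cite{R}, \cite{T}, \cite{W}.

\begin{Proposition}
\label{prop:u}
The form $G_\xi$ is hyperbolic over $K$. Moreover there is a point
$u\in Z(K)$ with $u^T\Phi u=\psi\perp\HH^g$, for some binary form $\psi$
over $K$.
\end{Proposition}
\begin{proof}
We apply Lemma~\ref{lem:PS} to the image in $J(K)$ of the generic point of
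$X$. This gives $D$, $\lambda$ and $\nu$, with $D$ not principal. The
Riemann-Roch spaces
\[ W=\RR(D+g\infty), \qquad R=\RR(D+(g-1)\infty) \]
have dimensions $g+1$ and $g-1$. A non-zero $r\in W$ vanishes at no more than
$2g$ Weierstrass points. So $r\mapsto\nu\, r(\theta,0)$ embeds $W$ in
$V\otimes K$, and the image misses the radical of each form~\eqref{phii}.

For $r\in W$ the function $N_D\cdot r\cdot\iota^*r$ is a polynomial in $x$ of
degree at most $2g$. Its value at $\theta$ is
$\lambda\xi(\nu\,r(\theta,0))^2$, and its coefficient of $x^{2g}$ is the norm
of $(r/x^g)(\infty)\in K[\sqrt{f_n}]$. It follows by~\eqref{euler} that $W$
is a Lagrangian of $G_\xi$, and that $-H_\xi|_W$ has radical $R$ and induces
a binary form $\psi$ of determinant $-f_n$ on a complement of $R$.

The restriction of $\varphi$ to $W\otimes L$ is $-H_\xi$. We may therefore
extend a $K$-basis of $W$ to a basis in which
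$\varphi=\psi\perp\HH^{g-1}\perp\langle d\rangle$. Comparing determinants
with~\eqref{detphi} tells us how to scale the last vector so that $d=-\xi$.
We then fix a hyperbolic basis for $\langle-\xi,\xi\rangle$ over $L$. This
gives a matrix $u$ with $u^T\Phi u=\psi\perp\HH^g$. After scaling a basis
vector for $\psi$ by an element of $K^\times$ we have $(\det u)^2=1$. Finally
we multiply the vector spanning $\langle-\xi\rangle$ by $\det u$.
\end{proof}

We view $u$ as a rational map from $X$ to $Z$, and use the principal
polarisation to identify $H^1(\overline X,\mu_2)=J[2]$.

\begin{Lemma}
\label{lem:covers}
Let $K'=\kbar(X)$. In $H^1(K',\mu_2)$ we have $u^*\mu_{ij}=T_{ij}$.
\end{Lemma}
\begin{proof}
We identify $\overline X$ with $\Pic^g$ so that the covering map is
$E\mapsto[E-\iota E]$. The generic point is an effective divisor
$E=E_1+\ldots+E_g$. Let $x_l=x(E_l)$ and $a(x)=\prod(x-x_l)\in K'[x]$. The
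double cover corresponding to $T_{ij}$ is obtained by taking a square root of
$a(e_i)a(e_j)$.

Let $D-(E-\iota E)$ be the divisor of a function $w$. Then $N_D$ is a scalar
multiple of $w\cdot\iota^*w$. So for a suitable square root
$\sqrt\xi\in L\otimes\kbar$, the element $\nu\sqrt\xi$ is a scalar multiple
of $w(\theta,0)$. Multiplication by $\sqrt\xi$ is a constant isometry, and
does not affect spinor norms. We may therefore assume that $\xi=\nu=1$ and
$D=E-\iota E$.

The space $P=\RR(D+(g-1)\infty+\infty_+)\subset W$ has dimension $g$. Like
$P_0$, it is totally isotropic for every $\varphi_i$. Working over an
algebraic closure of $K'$, we choose
\[ 0\ne r_l\in\RR(E_l-\iota E+(g-1)\infty+\infty_+)\subset P . \]
This function has a pole at $E_l$, since a generic divisor class of degree
$g-1$ is not effective. We may write $(x-x_l)r_l=p_l(x)+c_ly$, with
$\deg p_l\leqslant g+1$ and $c_l$ a scalar. The left side vanishes at
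$\iota E_l$ but not at $E_l$, so $p_l(x_l)\ne0$. For a polynomial $z$ of
degree less than $g$, the residue theorem gives
\[ \varphi_i(r_l,z)
 =\sum_j\frac{(e_i-e_j)p_l(e_j)z(e_j)}{(e_j-x_l)f'(e_j)}
 =-\frac{(e_i-x_l)p_l(x_l)z(x_l)}{f(x_l)} . \]
Hence the $r_l$ are a basis for $P$. Relative to fixed bases of $P$ over $K'$
and of $P_0$ over $\kbar$, the pairing $\varphi_i$ on $P\times P_0$ therefore
has determinant $\Delta\,a(e_i)$, with $\Delta\ne0$ independent of $i$.

Consider the standard split form of dimension $2g+1$, with its standard pair
of maximal isotropic subspaces $N$ and $N_0$. If $h$ is an isometry and the
pairing $hN\times N_0$ is perfect, then its determinant is $\sn(h)$, up to a
constant. Indeed $\pm h$ is a product of two unipotent elements and an
element of the Levi subgroup $\operatorname{GL}(N)$, on which $\sn$ is the
determinant. Now $u_i$ is made up of an isometry
$\psi\perp\HH^{g-1}\perp\langle-1\rangle\to\varphi_i$ and a constant isometry
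of a plane. We identify the source with the standard form, independently of
$i$, so that our basis of $P$ becomes that of $N$. We identify the target
with the standard form by a constant isometry taking $P_0$ to $N_0$. This
shows that $\sn(u_iu_j^{-1})=\Delta^2a(e_i)a(e_j)$.
\end{proof}

\section{The Cassels-Tate pairing from an isotropic subspace}
\label{sec:3}

We recall the definition of the pairing in Section~\ref{sec:def} and state
our formula in Section~\ref{sec:formula}. The idea is as follows. A
Lagrangian of $q$ gives an isometry $\Omega_\zeta\to\Omega_1$ over $k$, and
each point of $Z$ gives another. Their ratio is an orthogonal matrix, which
can be lifted to the Steinberg group in two ways. The lifts differ by an
element of $K_2$, and we show in Section~\ref{sec:class} that this is the
Brauer class we need. In Section~\ref{sec:av} we turn to arbitrary abelian
varieties.

\subsection{Definition of the pairing}
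\label{sec:def}

Let $U$ be a geometrically connected variety over a field $k$. The
Hochschild-Serre spectral sequence gives an exact sequence
\begin{equation}\label{HS}
H^2(k,\mu_2)\to H^2(U,\mu_2)_0\to H^1(k,H^1(\overline U,\mu_2))
\stackrel{d}{\to}H^3(k,\mu_2),
\end{equation}
where $H^2(U,\mu_2)_0$ consists of the classes that vanish on $\overline U$.
A {\em lift} of an element of the third group is an inverse image in the
second. Two lifts differ by a constant. The map $d$ is zero if $U(k)$ is
non-empty. If $k$ is a number field then $H^3(k,\mu_2)$ is detected at the
real places, so $d$ is zero whenever $U$ is everywhere locally soluble.

Let $A$ be an abelian variety over a number field $k$, let $X$ be an
everywhere locally soluble torsor under $A$, and let
$\eta\in S^{(2)}(A^\vee/k)$. Since $H^1(\overline X,\mu_2)=A^\vee[2]$, we may
choose a lift $\alpha$ of $\eta$. The homogeneous space definition of the
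pairing (see \cite{PSt} or \cite[Section 6.2]{Sk}) reads
\begin{equation}\label{def:ct}
\langle X,\eta\rangle_\CT=\sum_v\inv_v\alpha(P_v), \qquad P_v\in X(k_v).
\end{equation}
By reciprocity the sum is unchanged if we add an element of $\Br(k)$ to
$\alpha$.

\subsection{A formula for the pairing}
\label{sec:formula}

For a field $F$ let $\St(F)$ be the Steinberg group, with its generators
$x_{ij}(z)$. It is a central extension of $\SL(F)=\bigcup_N\SL_N(F)$ by
$K_2(F)$; see \cite{Mi}. We work in $\widetilde{\SL}(F)=\St(F)/2K_2(F)$, and
identify $K_2(F)/2$ with $\Br(F)[2]$ by sending $\{a,b\}$ to the quaternion
algebra $(a,b)$, as we may by \cite{Me}.

We fix a hyperbolic basis for $\Omega_1$, indexed by
$\pm1,\ldots,\pm n^2/2$. The splitting in the next lemma expresses the well
known fact that the vector representation of the spin group has Dynkin index
$2$. For its role in the theory of the Arason invariant see \cite{EKLV}.

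\begin{Lemma}
\label{lem:s}
There is a unique homomorphism $s:\Spin(\Omega_1)(F)\to\widetilde{\SL}(F)$
lifting the vector representation. It sends the root elements to the products
$x_{ij}(z)x_{-j,-i}(-z)$. Its image contains the commutator of any lifts of
two elements of $\SO(\Omega_1)(F)$.
\end{Lemma}
\begin{proof}
We use Steinberg's presentation of the spin group \cite[\S6]{St}. Each
additivity or commutator relation takes place in a group of unipotent
triangular matrices, for some ordering of the basis, and such a group lifts
to $\St(F)$. The remaining relators $h(a)h(b)h(ab)^{-1}$ map to the product
of two copies of $\{a,b\}$, one from each of the disjoint index sets
$\{i,j\}$ and $\{-j,-i\}$. So $s$ exists. It is unique since the spin group
is perfect.

By uniqueness the image of $s$ is normal in the inverse image of
$\SO(\Omega_1)(F)$. The quotient is generated by $K_2(F)/2$ and by lifts of
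the matrices $\diag(a,a^{-1})$ acting on one hyperbolic plane. Two such lifts
have commutator $\{a,b\}^2=1$, so the quotient is abelian.
\end{proof}

Suppose given the three models and a Lagrangian of $q$. By
Lemma~\ref{lem:q} and linear algebra we obtain an isometry
\[ \gamma:\Omega_\zeta\to\Omega_1 \]
defined over $k$. Let $\delta$ be the $k$-linear map on $L^n$ that applies
the model $\delta_\zeta$ to each coordinate. If $u$ is a point of $Z$ and
$\Psi=u^T\Phi u$, then $u$ is an isometry
\begin{equation}\label{both}
\Psi\otimes G_\zeta\to\Omega_\zeta \quad\text{and also}\quad
\Psi\otimes G_1\to\Omega_1 .
\end{equation}
Therefore $o(u)=u\delta u^{-1}\gamma^{-1}$ is an isometry of $\Omega_1$.

\begin{Lemma}
\label{lem:sn}
The determinant and the spinor norm of $o$ are constant on $Z$.
\end{Lemma}
\begin{proof}
The determinant is $\det\delta/\det\gamma$. The spinor norm is a class in
$H^1(Z,\mu_2)$, and we must show that it vanishes over $\kbar$. There we may
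write $\delta_\zeta=\rho\sqrt\zeta$ with $\rho$ an isometry of $G_1$. Then
$o(u)$ is the product of $u(1\otimes\rho)u^{-1}$ and a constant isometry. If
$\rho$ is the reflection in a vector of norm $a$, then $1\otimes\rho$ has
spinor norm $a^n\det\Psi=a^n\det\Phi$ on $\Psi\otimes G_1$. This is constant,
and in general $\rho$ is a product of reflections.
\end{proof}

Since $\Omega_1$ is hyperbolic, we may compose $\gamma$ with an isometry of
$\Omega_1$ so as to make both constants trivial. Then $o$ lifts to a morphism
$\widetilde o:Z\to\Spin(\Omega_1)$. We regard $\delta$ and $\gamma$ as
elements of $\SL_{n^2+1}(k)$, by appending to each the inverse of their
common determinant, and fix lifts $\widetilde\delta$ and $\widetilde\gamma$
in $\St(k)$. For any extension $F$ of $k$ and
$u\in Z(F)\subset\SL_{n^2}(F)$ we define
\begin{equation}\label{def:beta}
\beta(u)=\widetilde u\,\widetilde\delta\,\widetilde u^{-1}\,
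\widetilde\gamma^{-1}\,s(\widetilde o(u))^{-1}\in K_2(F)/2 .
\end{equation}
This does not depend on the lift $\widetilde u$ of $u$.

\begin{Theorem}
\label{thm:main}
Let $k$ be a number field, and let $\eps,\eta\in S^{(2)}(J/k)$ be represented
by pairs $(\xi,m)$ and $(\zeta,m')$. Let $X$ be the $2$-covering attached
to $\eps$.
\begin{enumerate}
\item The pairs $(\xi,m)$, $(\zeta,m')$ and $(\xi\zeta,mm')$ have models, and
the form $q$ has a Lagrangian defined over $k$.
\item Define $\beta$ using any such Lagrangian. Let $u\in Z(k(X))$ be the
point constructed in Proposition~\ref{prop:u}, and write
$\beta(u)=\sum_j\{a_j,b_j\}$. Then
\[ \langle\eps,\eta\rangle_\CT=\sum_v\sum_j\big(a_j(P_v),b_j(P_v)\big)_v \]
for any $P_v\in X(k_v)$ avoiding the zeros and poles of the $a_j$ and $b_j$.
\end{enumerate}
\end{Theorem}

\begin{Remark}
No further search for rational points is involved. Row reduction writes
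$u$, $\delta$ and $\gamma$ as products of elementary matrices, and
$\widetilde o(u)$ as a product of root elements. For the latter one takes the
square root of a function known to be a square. Then~\eqref{def:beta} is a
word in the $x_{ij}$, and reducing it to normal form as in \cite[\S9]{Mi}
produces the $a_j$ and $b_j$. The price, compared with \cite{FY}, is that
there are many symbols instead of one.
\end{Remark}

\subsection{Identifying the Brauer class}
\label{sec:class}

Over a local ring the groups $\SL$ and $\Spin(\Omega_1)$ are generated by
root elements, and $K_2$ is generated by symbols of units \cite{Ste}. So the
word~\eqref{def:beta} can be formed over each local ring of $Z$, and gives a
Brauer class there. It follows by purity that the generic value of $\beta$
lies in $\Br(Z)$, and that each $\beta(u)$ is obtained by evaluating this
class at $u$.

\begin{Proposition}
\label{prop:class}
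The class $\beta\in\Br(Z)$ vanishes on $\overline Z$, and its image in
$H^1(k,\Pic\overline Z)=H^1(k,M)$ is the class of $(\zeta,m')$.
\end{Proposition}
\begin{proof}
Since $k$ is algebraically closed in $K=k(X)$, the map
$H^1(k,M)\to H^1(K,M)$ is injective. So is
$\Br(\overline Z)\to\Br(Z_{\overline K})$. We may therefore replace $k$ by
$K$. Changing $\gamma$ or the chosen lifts alters $\beta$ by a constant, and
so does changing the basis of $L^n$ by a point of $Z(k)$. By
Proposition~\ref{prop:u} we may thus assume that $\Phi$ has entries in $k$,
that its first two coordinates split off a hyperbolic plane, and that
\[ \gamma=\delta, \qquad \widetilde\gamma=\widetilde\delta, \qquad
   \widetilde o(1)=1 . \]

Let ${\bf G}=\Res_{L/k}\SO(\Phi)\times\SL_n$. Multiplication
$p:{\bf G}\to Z$ is a torsor under $\SO(\Phi)$. The quotient
\[ \big(\Res_{L/k}\Spin(\Phi)\times\SL_n\big)/\Spin(\Phi) \]
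is a torsor over $Z$ under $\mu_2(L\otimes\kbar)/\mu_2$, the dual of $M$, and
its type is~\eqref{picZ}. Let $\alpha\in\Br(Z)$ be its cup product with
$(\zeta,m')$. Then $\alpha$ has the properties claimed for $\beta$, by
\cite[Theorem 4.1.1]{Sk}, and
\begin{equation}\label{alpha}
\alpha(hh')=\Cor_{L\otimes F/F}(\sn(h),\zeta)
\quad\text{for } (h,h')\in{\bf G}(F).
\end{equation}
We show that $\beta=\alpha$.

First we evaluate $\beta(hh')$. Let $a=\sn(h)$ and
$d=\diag(a,a^{-1},1,\ldots,1)$. As $\Phi$ is isotropic, the kernel of the
spinor norm is generated by unipotent elements \cite[Chapitre II]{Di}. So is
$\SL_n(F)$. Hence $hh'$ and $d$ are joined by a morphism from the affine line
to $Z$. The affine line has only constant Brauer classes, and so
$\beta(hh')=\beta(d)$.

Let $*$ denote the adjoint with respect to $G_1$, so that
$\delta_\zeta^*\delta_\zeta=\zeta$. We have $\delta=\ell\,\delta'$, where
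\[ \ell=\diag(\delta_\zeta,(\delta_\zeta^*)^{-1},1,\ldots,1), \qquad
   \delta'=\diag(1,\zeta,\delta_\zeta,\ldots,\delta_\zeta), \]
and the appended entry is included in $\delta'$. The matrices $d$ and
$\delta'$ commute. The commutator of their lifts is additive over diagonal
blocks \cite[\S8]{Mi}, and only the second block contributes. It is therefore
the transfer of $\{a^{-1},\zeta\}$, that is, $\Cor(a,\zeta)$. On the other
hand $d$ and $\ell$ lie in $\SO(\Omega_1)(F)$ and have commutator $o(d)$. By
Lemma~\ref{lem:s} the commutator of their lifts is $s(\pm\widetilde o(d))$.
Comparing with~\eqref{alpha} gives
\begin{equation}\label{diff}
\beta(hh')-\alpha(hh')\in\{0,s(-1)\}.
\end{equation}

The map $p^*$ need not be injective, so we now let $\zeta$ vary. The variety
$Y$ of all pairs $(\zeta,m')$ equipped with a model is a torsor under
$\SO(G_1)$ over a torus. It is smooth and geometrically connected, and has a
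rational point $1$ given by the identity map. The definitions of $\alpha$ and
$\beta$ make sense over $Z\times Y$, since by Lemma~\ref{lem:sn} the spinor
norm of $o$ may be computed at $u=1$, where it is trivial. Both classes
vanish on $Z\times\{1\}$. Applying~\eqref{diff} at the generic point of
${\bf G}\times Y$ shows that $p^*(\beta-\alpha)$ is constant, and hence zero.
By \cite[Proposition 6.10]{Sa} there is an exact sequence
\[ \Pic\SO(\Phi)\to\Br(Z\times Y)\stackrel{p^*}{\to}\Br({\bf G}\times Y), \]
functorial in the torsor. The first map factors through $\Br(Z)$, so
$\beta-\alpha$ is pulled back from $Z$. Restricting to $Z\times\{1\}$ shows
that it is zero.
\end{proof}

\begin{ProofOf}{Theorem~\ref{thm:main}}
(i) A form over $k$ that becomes hyperbolic over $k(X)$ is hyperbolic over
each $k_v$, since $X(k_v)$ is Zariski dense. It is then hyperbolic over $k$
by the Hasse-Minkowski theorem. By Proposition~\ref{prop:u} this applies to
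$G_\xi$, and the same argument with $\eta$ and $\eps+\eta$ in place of $\eps$
applies to $G_\zeta$ and $G_{\xi\zeta}$. By~\eqref{both} it then applies to
$\Omega_\zeta$, and so to $q$.

(ii) Let $U\subset X$ be a dense open subset on which $u$ is a morphism.
Then $U$ and $Z$ are everywhere locally soluble, so $(\zeta,m')$ has a lift
$\alpha_Z\in H^2(Z,\mu_2)$. The units on $\overline Z$ are constant, so by
Proposition~\ref{prop:class} the classes $\alpha_Z$ and $\beta$ differ in
$\Br(Z)$ by a constant. Let $\alpha_X\in H^2(X,\mu_2)$ be a lift of $\eta$.
By Lemma~\ref{lem:covers}, the classes $u^*\alpha_Z$ and $\alpha_X|_U$ lift
the same element of $H^1(k,H^1(\overline U,\mu_2))$, so they too differ by a
constant. Therefore $\sum_j(a_j,b_j)$ and $\alpha_X$ differ by an element of
$\Br(k)$, and the formula follows from~\eqref{def:ct}.
\end{ProofOf}

\subsection{Arbitrary abelian varieties}
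\label{sec:av}

The next definition says what it means for the pairing to be computed from
given data with nothing further to solve.

\begin{Definition}
\label{def:formula}
A {\em family} is a smooth connected variety $T$ over a number field,
together with an abelian scheme $\A$, a torsor $\X$ under $\A$, and a class
$\eta\in H^1(T,\A^\vee[2])$. Let $\Y$ be the torsor under $\A^\vee$ defined
by $\eta$. A point $x\in T(k)$, with $k$ a number field, is a {\em Selmer
point} if $\X_x$ and $\Y_x$ are everywhere locally soluble.

A {\em formula} on $T$ consists of a dense open subset
$U\subset\X\times_T\Y$ and finitely many units $a_j,b_j$ on $U$, such that
\[ \langle\X_x,\eta_x\rangle_\CT=\sum_v\sum_j\big(a_j(P_v),b_j(P_v)\big)_v \]
for every Selmer point $x$, over every number field, and every adelic point
$(P_v)$ of $U_x$.
\end{Definition}

By \cite{Me} nothing is gained by allowing other Brauer classes of order $2$,
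such as corestrictions of symbols. We write
$\langle\!\langle a,b,c\rangle\!\rangle
=\langle1,-a\rangle\langle1,-b\rangle\langle1,-c\rangle$.

\begin{Theorem}
\label{thm:av}
Let $S$ be any family. After replacing $S$ by a dense open subset, there are
units $c_i,c_i',c_i''$ on $S$, for $1\leqslant i\leqslant r$, with the
following properties. Let $T$ be either component of the variety of
Lagrangians of the form
\[ Q=z_1\langle\!\langle c_1,c_1',c_1''\rangle\!\rangle\perp\ldots\perp
     z_r\langle\!\langle c_r,c_r',c_r''\rangle\!\rangle \]
over $S\times{\mathbb G}_m^r$.
\begin{enumerate}
\item There is a formula on $T$, involving only local points on $\X$, which
applies on a dense open subset of every fibre $T_x$.
\item If $x\in S(k)$ is a Selmer point then $Q_x$ is hyperbolic for all
$z_i\in k^\times$ having suitable signs at the real places. In particular
$T_x(k)$ is Zariski dense in $T_x$.
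\end{enumerate}
\end{Theorem}
\begin{proof}
The Leray spectral sequence for $\X\to S$ gives a class
$\kappa\in H^3(S,\mu_2)$ whose value at each point is the class $d(\eta)$
of~\eqref{HS}. By the theorem of Rost and Merkurjev-Suslin \cite{MS}, it is a
sum of symbols over the function field. Shrinking $S$ we have
$\kappa=\sum_i(c_i)\cup(c_i')\cup(c_i'')$, and we may take $r\geqslant1$.

(i) The Arason invariant \cite{Ar} of $Q$ is $\kappa$. Over the function
field of $T$ the form $Q$ is hyperbolic, so $\kappa$ vanishes and $\eta$ has
a lift. At the generic point of $\X\times_ST$ this lift is a sum of symbols,
by \cite{Me}. Both statements spread out to dense open subsets, and
then~\eqref{def:ct} gives a formula. We shrink $S$ so that the open subset of
$T$ meets every fibre.

(ii) At a real place $\kappa_x$ vanishes, since $\X_x$ has a real point. So
the number of $i$ for which $c_i$, $c_i'$ and $c_i''$ are all negative is
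even. These summands of $Q_x$ have signature $\pm8$, according to the sign of
$z_i$, and the others have signature $0$. We choose the signs so that all the
signatures of $Q_x$ are $0$. A form in $I^3(k)$ with this property is
hyperbolic, and each component of its variety of Lagrangians is rational.
\end{proof}

\begin{Remark}
By noetherian induction, finitely many such formulae cover all the Selmer
points of $S$. Moreover, if we fix the dimension of $A$, the degree of a
polarisation and the order $N$ of $X$, then all triples $(A,X,\eta)$ occur in
finitely many families. These are obtained from the scheme of linearly
rigidified polarised abelian varieties \cite[Chapter 7]{MFK} by adjoining
structure constants for torsors under $A[N]$ and $A^\vee[2]$. In particular
Theorem~\ref{thm:av} applies to non-hyperelliptic Jacobians, and to Selmer
group elements that are not represented by pairs.
\end{Remark}

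\section{Counting the quadrics}
\label{sec:4}

Let $S_g$ be the variety over $\Q$ parametrising a square-free polynomial $f$
of degree $2g+2$, two pairs $(\xi,m)$ and $(\zeta,m')$, and models for these
pairs and their product. It is smooth and geometrically connected, and is a
family in the sense of Definition~\ref{def:formula}.

A {\em tower} over a family is obtained by finitely many steps of the
following kinds, defined over any number field: pass to a dense open subset;
take the product with an affine space; pass to the quadric bundle defined by
a nonsingular quadratic form in at least three variables. The {\em length} of
the tower is the number of steps of the last kind. Thus each quadric may
depend on free parameters and on all earlier solutions. The tower is {\em
soluble} if its fibre has a Zariski dense set of rational points, for every
Selmer point in some dense open subset of the base.

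\begin{Theorem}
\label{thm:count}
Let $g\geqslant2$.
\begin{enumerate}
\item There is a formula on a soluble tower of length $g^2+g-4$ over $S_g$.
The same holds for every smooth connected subvariety of $S_g$, so finitely
many such formulae cover all Selmer points.
\item There is no formula on any tower over $S_g$ of length less than
$2\lfloor g/2\rfloor$.
\end{enumerate}
In particular the least possible length in genus $2$ is exactly $2$.
\end{Theorem}

Part (i) is proved in Section~\ref{sec:upper}. In Section~\ref{sec:quad} we
find cases where the pairing is a sum of purely local terms, and in
Section~\ref{sec:obs} we test a hypothetical formula against them. Part (ii)
follows in Section~\ref{sec:lower}.

\subsection{The upper bound}
\label{sec:upper}

We use Pfister's results \cite[Satz 14]{Pf} on forms in $I^3$: in dimension
less than $8$ they are hyperbolic, in dimension $8$ they are similar to
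Pfister forms, and in dimension $10$ they are isotropic.

\medskip
\begin{ProofOf}{Theorem~\ref{thm:count}(i)}
Over the function field of the base, $q$ lies in $I^3$ by Lemma~\ref{lem:q}.
Passing to the quadric that it defines splits off a hyperbolic plane. After
$g(g+1)-5$ such steps we are left with a form of dimension $10$. This is
isotropic, so with no further extension we reach a form similar to a Pfister
form. One more quadric makes this isotropic, and hence hyperbolic.

Over the function field of this tower $q$ has a Lagrangian, and we may carry
out the constructions of Proposition~\ref{prop:u} and
Section~\ref{sec:formula}. They involve only finitely many functions and
relations, and so specialise to all points of a dense open subset. By
Theorem~\ref{thm:main}(ii) we obtain a formula. Above a Selmer point every
form in the tower is hyperbolic, by Theorem~\ref{thm:main}(i), so the tower
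is soluble.
\end{ProofOf}

\begin{Remark}
If $g=1$ then $q$ has dimension $4$, and the same proof gives a formula on
$S_1$ itself. This agrees with the result of Fisher \cite{Fi}.
\end{Remark}

\subsection{The pairing over a quadratic extension}
\label{sec:quad}

Let $F$ be a complete discretely valued field of residue characteristic not
$2$. Let $A$ be a principally polarised abelian variety over $F$ with
$A[2]\subset A(F)$, and let $e$ be the Weil pairing on $A[2]$. For
$a,a'\in A[2]$ we choose $\widetilde a$ with $2\widetilde a=a$. We put
$B(a,a')=1$ if the quadratic character
$\sigma\mapsto e(\sigma\widetilde a-\widetilde a,a')$ is ramified, and
$B(a,a')=0$ otherwise. Then $B$ is a bilinear form on $A[2]$. The following
calculation resembles those made for quadratic twists by Morgan \cite{Mo}.

\begin{Lemma}
\label{lem:quad}
Let $A$ be a principally polarised abelian variety over a totally imaginary
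number field $E$. Let $\eps,\eta\in H^1(E,A[2])$ satisfy the Selmer
conditions outside a finite set $\Pi$ of odd primes. Suppose that for
$w\in\Pi$ we have $A[2]\subset A(E_w)$, and that $\eps$ and $\eta$ are
unramified at $w$, with values $a_w$ and $a'_w$ on Frobenius. Let $E'$ be a
quadratic \'etale $E$-algebra in which all $w\in\Pi$ are inert. Then $\eps$
and $\eta$ become Selmer group elements over $E'$, and their pairing, summed
over the factors of $E'$, is
\[ \sum_{w\in\Pi}B_w(a_w,a_w'). \]
\end{Lemma}
\begin{proof}
Both classes vanish over $E'_w$ for $w\in\Pi$, which proves the first claim.
For the second we use the Weil pairing definition \cite[Section 12.2]{PSt}.
We represent $\eps$ and $\eta$ by cocycles, and lift $\eps$ to a cochain
$\widetilde\eps$ using a section $A[2]\to A[4]$ that fixes $0$. Since
$H^3(E,\mu_2)=0$ we have $d\widetilde\eps\cup\eta=d\omega$, for a cochain
$\omega$ with values in $\mu_2$. The pairing over $E'$ is the sum of the
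local invariants of $(\widetilde\eps-\eps')\cup\eta-\omega$, where at each
place $\eps'$ is a lift of $\eps$ to a Kummer cocycle with values in $A[4]$.

If $w\notin\Pi$ then we may choose $\eps'$ over $E_w$. The places above $w$
then contribute twice an element of order at most $2$, which is zero.

If $w\in\Pi$ then $\widetilde\eps$ and $\eta$ vanish over $E'_w$, so the
contribution is the invariant of $\omega$ over $E'_w$. Let $\chi$ be the
unramified quadratic character of $E_w$. Over $E_w$ we have
$\eps=\chi a_w$ and $\eta=\chi a_w'$, and therefore
\[ d\widetilde\eps\cup\eta=\chi'\cup\chi\cup\chi, \qquad
\chi'(\sigma)=e\big(\sigma\widetilde a_w-\widetilde a_w+\chi(\sigma)a_w,\,
a_w'\big). \]
We have $\chi\cup\chi=d\rho$, where $\rho$ sends the $j$th power of Frobenius
to $\lfloor j/2\rfloor \bmod 2$. So $\omega-\chi'\cup\rho$ is a
$\mu_2$-valued cocycle over $E_w$, and its class vanishes over $E_w'$. The
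restriction of $\rho$ to $E_w'$ is the unramified quadratic character. Hence
the contribution is non-zero precisely when $\chi'$ is ramified.
\end{proof}

\subsection{An obstruction to the existence of a formula}
\label{sec:obs}

Let $T$ be a geometrically connected family in which $\A$ is principally
polarised and $\X$ comes from a class $\eps\in H^1(T,\A[2])$. We call a point
$x\in T(k(\!(t)\!))$ {\em admissible} if the $2$-torsion of $\A_x$ is
rational and $\eps_x$ and $\eta_x$ are unramified. These classes are then
homomorphisms from the absolute Galois group $G_k$ to $\A_x[2]$. Their cup
product with respect to $B$ is a class
\[ \partial(x)\in H^2(k,\F_2)=\Br(k)[2]. \]
All of this depends only on the fibres at $x$ of certain finite \'etale
covers of $T$, and so is unchanged by a small $t$-adic perturbation of $x$.

\begin{Proposition}
\label{prop:obs}
Suppose that $T$ carries a formula, defined on $U$. Let $k$ be a number field
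such that $\sqrt{-1}\in k$ and $U(k)\ne\emptyset$. Then $\partial(x)=0$ for
every admissible $x\in T(k(\!(t)\!))$.
\end{Proposition}
\begin{proof}
{\em Step 1: reduction to a curve.} Let $x_1\in T(k)$ be the image of a point
of $U(k)$, and let $T^c$ be a smooth projective compactification of $T$. By
Bertini's theorem \cite{KA} there is a smooth geometrically connected curve
$\Gamma\subset T^c\times\PP^1$ that passes through $p_1=(x_1,1)$ and agrees
to any given order with the immersed arc $(x,t)$. Let $p_0\in\Gamma(k)$ be
the centre of this arc. After perturbing $x$, we may assume that it is the
point given by completing $k(\Gamma)$ at $p_0$.

Let $\Gamma^0\subset\Gamma\setminus\{p_0\}$ be an open neighbourhood of $p_1$
that maps into the image of $U$ in $T$. The pull back of $U$ to $\Gamma^0$ is
smooth, with geometrically integral fibres. By Riemann-Roch there is a
function $h_0$ with poles only at $p_1$, a simple zero at $p_0$, and value
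$-1$ at all other points outside $\Gamma^0$. Let $h=h_0/(h_0+1)$. Then $h$ is
a uniformiser at $p_0$, has a pole at every other point outside $\Gamma^0$,
and takes the value $1$ only at $p_1$.

{\em Step 2: the formula near $p_0$.} Let $F\subset k(\!(h)\!)$ be the field
of Laurent series algebraic over $k(h)$. It is henselian and contains
$k(\Gamma)$. Let $k'/k$ be the multiquadratic extension cut out by $\eps_x$
and $\eta_x$. Both $2$-coverings have points over $k'F$, and so the fibre of
$U$ has a point $P$ over this field. We have
\[ \sum_j\big(a_j(P),b_j(P)\big)=\beta_0+(h,c) \]
for some $\beta_0\in\Br(k')$ and $c\in k'^\times$. Let $\chi:G_{k'}\to\F_2$
be the character of $k'(\sqrt c)$.

These statements, and the values of $B$, $\eps_x$ and $\eta_x$, are witnessed
by identities among finitely many algebraic Laurent series. By Eisenstein's
theorem there is a finite set $\Sigma$ of places, containing those above $2$
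and $\infty$, outside which these series have integral coefficients and unit
leading coefficients. So if $\mathfrak p\notin\Sigma$ and $\pi$ is a
uniformiser at $\mathfrak p$, then we may substitute $h=\pi$. This gives a
point $x_{\mathfrak p}\in\Gamma^0(k_{\mathfrak p})$ whose fibre has rational
$2$-torsion and the same form $B$. Its classes $\eps$ and $\eta$ are
unramified, with values $\eps_x(\sigma)$ and $\eta_x(\sigma)$ on a Frobenius
element $\sigma\in G_k$. The point $P$ specialises to a point of $U$ over the
unramified quadratic extension of $k_{\mathfrak p}$, at which the sum of the
Hilbert symbols is $\chi(\sigma^2)$.

{\em Step 3: global points.} Let $\pi\ne0$ be an algebraic integer in $k$
that is not a branch value of $h$. Then $h^{-1}(\pi)$ is a point of
$\Gamma^0$ over an \'etale $k$-algebra $E$. We ask at which places $w$ of $E$
it lifts to $U(E_w)$. We first enlarge $\Sigma$, independently of $\pi$, so
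that everything in Step 1 has good reduction outside $\Sigma$ and the
residue fields there are large.

If $w$ is not above $\Sigma$ then, as $\pi$ is integral, our point reduces
either into $\Gamma^0$ or to $p_0$. In the first case it lifts to an integral
point of $U$, by the Lang-Weil estimates and Hensel's lemma. Since $h$ is
\'etale at $p_0$, the second case occurs for exactly one place
$w_{\mathfrak p}$ above each $\mathfrak p\mid\pi$, and this place has
completion $k_{\mathfrak p}$. At a finite place in $\Sigma$, the variety $U$
has an analytic section over a disc around $p_1$. This disc contains all of
$h^{-1}(\pi)$ if $\pi$ is close enough to $1$. So there is a modulus
$\mathfrak m$ such that our point lifts at all places above $\Sigma$ whenever
$\pi\equiv1\pmod{\mathfrak m}$.

{\em Step 4: three primes.} Let $\sigma_1,\sigma_2,\sigma_3\in G_k$ have
product $1$. By Chebotarev's theorem there are distinct large primes
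$\mathfrak p_i\notin\Sigma$ with Frobenius $\sigma_i$ in a finite Galois
extension containing $k'(\sqrt c)$ and the ray class field of $\mathfrak m$.
Then $\mathfrak p_1\mathfrak p_2\mathfrak p_3=(\pi)$ with
$\pi\equiv1\pmod{\mathfrak m}$, and the point of Step 3 is
$x_{\mathfrak p_i}$ at the place $w_{\mathfrak p_i}$. Let $k_2/k$ be a
quadratic extension in which the $\mathfrak p_i$ are inert, and put
$E'=E\otimes k_2$. We obtain a Selmer point over each factor of $E'$.

We evaluate the formula at these points and add the results. Above the
$w_{\mathfrak p_i}$ we use the local points from Step 2. Above any other
place $w$ of $E$ we use a point of $U(E_w)$, so that the total contribution
is zero. Comparing with Lemma~\ref{lem:quad} gives
$\sum_i\lambda(\sigma_i)=0$, where
\[ \lambda(\sigma)=\chi(\sigma^2)+B(\eps_x(\sigma),\eta_x(\sigma)). \]
As the $\sigma_i$ were arbitrary with product $1$, the map
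$\lambda:G_k\to\F_2$ is a homomorphism.

{\em Step 5: conclusion.} Let $G_k^2$ be the closed subgroup generated by
squares. By Step 4, $\chi(\sigma^2)$ is a class function of $\sigma$, so the
restriction of $\chi$ to $G_k^2$ is invariant under conjugation. Pushing out
$G_k$ along this restriction gives a central extension of $G_k/G_k^2$ by
$\F_2$, whose class inflates to zero in $H^2(k,\F_2)$. A central extension of
an elementary abelian $2$-group by $\F_2$ is determined by its squaring map.
Here that map is
$\sigma\mapsto B(\eps_x(\sigma),\eta_x(\sigma))+\lambda(\sigma)^2$. Therefore
$\partial(x)=\lambda\cup\lambda=\lambda\cup(-1)=0$.
\end{proof}

\subsection{The lower bound}
\label{sec:lower}

It remains to find admissible points at which $\partial$ survives several
quadratic extensions. We let the Weierstrass points collide in pairs.

\medskip
\begin{ProofOf}{Theorem~\ref{thm:count}(ii)}
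Let $N=2\lfloor g/2\rfloor$, and suppose that a tower $T$ of length $r<N$
carries a formula. We choose $k$ as in Proposition~\ref{prop:obs}, and let
$F_0=k(y_1,\ldots,y_N,z_1,\ldots,z_N)$. Over $F_0(\!(t)\!)$ let $f$ be the
monic polynomial with roots
\[ e_{2j-1}=j, \qquad e_{2j}=j+t \qquad (1\leqslant j\leqslant g+1). \]
Let $\xi$ take the value $y_j$ at $e_{2j}$ and $e_{2j+1}$ for
$1\leqslant j\leqslant N$, and the value $1$ elsewhere. Let $m=\prod y_j$.
We define $(\zeta,m')$ in the same way using the $z_j$. Since $-1$ is a
square, each $f'(e_i)$ is $t$ times a square. The diagonal entries of
$G_\xi$, $G_\zeta$ and $G_{\xi\zeta}$ are therefore equal in pairs modulo
squares, and these forms are hyperbolic. Choosing models, we obtain an
admissible point $x$ of $S_g$.

Let $T_j=T_{2j,2j+1}$. Then $\eps_x=\sum(y_j)T_j$ and
$\eta_x=\sum(z_j)T_j$, where $(y)$ is the quadratic character of $y$. If two
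$2$-torsion points are given by disjoint even sets of roots, then by the
usual description of the descent map their pairing under $B$ is the parity of
the valuation of $\prod(e_i-e_{i'})$, where $e_i$ runs over one set and
$e_{i'}$ over the other. To compute $B(T_j,T_j)$ we use a set and its
complement. We find that $B(T_j,T_l)=1$ exactly when $|j-l|=1$. Hence
\[ \partial(x)=\sum_{|j-l|=1}(y_j,z_l)=\sum_{j=1}^N(y_j,z_j'), \qquad
   z_j'=\prod_{|j-l|=1}z_l . \]
As $N$ is even, this monomial change of variables has determinant $\pm1$. So
$\partial(x)$ is a sum of $N$ generic quaternion algebras. It has index $2^N$
over the iterated Laurent series field
$\widehat F_0=\kbar(\!(y_1)\!)\cdots(\!(z_N')\!)$.

Next we lift $x$ through the tower. The varieties are smooth, so a small
perturbation moves a point into any dense open subset. A diagonal form in at
least three variables over a field $F(\!(t)\!)$ has two coefficients whose
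valuations have the same parity. It is therefore isotropic over
$F'(\!(t)\!)$ for some $F'$ with $[F':F]\leqslant2$. We arrive at an
admissible point $x\in T(F(\!(t)\!))$, where $[F:F_0]\leqslant2^r$. After a
further perturbation we may assume that it is algebraic over $F(t)$.

Let $V$ be a smooth variety with function field $F$. By Eisenstein's theorem
we may shrink $V$ so that $\partial(x)\in\Br(V)$ and, at every closed point
of $V$, the point $x$ specialises to an admissible point whose class
$\partial$ is the value of $\partial(x)$. By Proposition~\ref{prop:obs} these
values are all zero.

On the other hand $F$ embeds in an extension $\widehat F$ of $\widehat F_0$
of degree less than $2^N$, and this cannot split $\partial(x)$. The field
$\widehat F$ has a strictly henselian valuation ring containing $\kbar$, and
such a ring has trivial Brauer group. By the valuative criterion,
$\partial(x)$ does not extend to a smooth projective model of $V$. A theorem
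of Harari \cite[Th\'eor\`eme 2.1.1]{H} states that such a class takes a
non-zero value at some local point of $V$. Approximating this point by an
algebraic one gives a closed point at which $\partial(x)$ is non-zero. This
is a contradiction.
\end{ProofOf}

\begin{Remark}
The two halves of Theorem~\ref{thm:count} may be checked against each other.
For the point $x$ above with $g=2$, the second residue form of $q$ is Witt
equivalent to
\[ \langle y_1,z_2,y_1z_2,\,y_2,z_1,y_2z_1\rangle . \]
This is the Albert form of $\partial(x)=(y_1,z_2)+(y_2,z_1)$. So the class
that rules out a formula is also the one that prevents $q$ from being
hyperbolic.
\end{Remark}

\end{document}
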